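# Exactly three Standard Model families from an explicit $E_8$ gauge-Higgs-matter vacuum in ten dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed-form solution of ten-dimensional $E_8$ super Yang–Mills theory is constructed on a flat manifold $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ without fixed points. It has no tachyons, and its massless fermions are exactly three Standard Model families with right-handed neutrinos. A single Higgs doublet can be made arbitrarily light, and its four Yukawa matrices generically have rank three. The two-form that cancels the perturbative ten-dimensional gauge anomaly makes the one extra gauge boson and all Wilson-line moduli massive, leaving exactly the Standard Model gauge algebra. It is also proved that no toroidal orbifold with Wilson lines alone can give this gauge algebra together with a massless family.

## Introduction

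The Standard Model (SM) takes its gauge group, its three families and its Higgs doublet as independent inputs. Along the chain $SU(5)\subset SO(10)\subset E_6\subset E_7\subset E_8$ these inputs gradually merge. At its end, one ten-dimensional (10d) vector multiplet in the $\mathbf{248}$ contains them all [1]. The difficulty is to find a vacuum that keeps the observed fields light and lifts the rest.

Aranda, de Anda, Morais and Pasechnik [2] proposed to do this on $\mathbb T^6/(\mathbb Z_3\times\mathbb Z_3)$ with continuous Wilson lines; related models appear in [3]. We show below that a direct breaking to the SM by this mechanism is impossible on every toroidal orbifold. The gauge field must have curvature.

Magnetic backgrounds have a long history [4]. Bachas [5] obtained three families from $SO(32)$ on a magnetized torus, with additional light fields. The three-family $E_8$ torus models of [6,7] retain four extra $U(1)$ factors, vector-like generations and massless adjoint fields. The exact spectrum of the supersymmetric SM is known on curved Calabi–Yau threefolds [8], where the metric and gauge field are supplied by existence theorems. We know of no earlier explicit solution of the 10d $E_8$ theory with the spectrum in Table I.

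| Spin | $SU(3)_C\times SU(2)_L\times U(1)_Y$ |
|---|---|
| $1$ | $(\mathbf 8,\mathbf 1)_0+(\mathbf 1,\mathbf 3)_0+(\mathbf 1,\mathbf 1)_0$ |
| $1/2$ | $3\times[(\mathbf 3,\mathbf 2)_1+(\bar{\mathbf 3},\mathbf 1)_{-4}+(\bar{\mathbf 3},\mathbf 1)_2+(\mathbf 1,\mathbf 2)_{-3}+(\mathbf 1,\mathbf 1)_6+(\mathbf 1,\mathbf 1)_0]$ |
| $0$ | one $(\mathbf 1,\mathbf 2)_{-3}$ of adjustable mass, and three neutral axions |

*Table I. The complete light spectrum of the vacuum constructed here.*

This paper gives such a solution. As in [2], the geometry is fixed and gravity is omitted. All fields in Table I except the axions come from the single vector multiplet. The axions come from a Green–Schwarz two-form [9], added because the vector multiplet alone is anomalous. All masses are computed at tree level. We do not reproduce the low unification scale claimed in [2], for a reason given in Sec. IV.

Several ingredients are known. Placing the background in the $SO(6)$ that commutes with $SO(10)$ goes back to Witten [4]. Lifting magnetic tachyons by Wilson lines, and using one of them as the Higgs, appear in [5]. Twists that act on the Cartan subalgebra were used for rank reduction in [10], and rank-reducing magnetized vacua on two-dimensional orbifolds were found in [11]. Here a freely acting group permutes four magnetized line bundles. This removes three $U(1)$ factors and produces discrete holonomies that lift unwanted modes.

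Section I proves the obstruction and defines the background. Section II derives the spectrum, and Sec. III treats anomalies. Sections IV and V discuss scales and limitations. The Yukawa couplings are analysed in the Appendix.

## I. The ten-dimensional $E_8$ theory

### A. Field content

The fields are an $E_8$ connection with curvature $\mathcal F$ and an adjoint Majorana–Weyl fermion. The left-handed 4d fermions transform in the $\mathbf 4$ of the internal $\mathrm{Spin}(6)$.

The commutant of the standard SM subgroup of $E_8$ is $U(5)$. A background preserving the SM is therefore a rank-five unitary bundle $W$ (compare [12]). With $\delta=\det W$,

$$
\begin{aligned}
\mathbf{248}={}&(\mathbf 8,\mathbf 1)_0+(\mathbf 1,\mathbf 3)_0+(\mathbf 1,\mathbf 1)_0\,\mathrm{End}\,W\\
&+\big[(\mathbf 3,\mathbf 2)_1W+(\bar{\mathbf 3},\mathbf 1)_{-4}W\delta^{-1}+(\mathbf 1,\mathbf 1)_6W\delta\\
&\quad+(\bar{\mathbf 3},\mathbf 1)_2\wedge^2W+(\mathbf 1,\mathbf 2)_{-3}\wedge^2W\delta^{-1}+(\mathbf 3,\mathbf 2)_{-5}\delta^{-1}+\text{c.c.}\big].
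\end{aligned}\tag{1}
$$

### B. An obstruction for orbifolds with Wilson lines

Let $S$ be any six-dimensional space group with a lift to $\mathrm{Spin}(6)$. It need not preserve supersymmetry or have an Abelian point group. Twists and Wilson lines, discrete or continuous, define a homomorphism $\rho:S\to E_8$. Zero modes are covariantly constant. The unbroken algebra is thus $\mathfrak h=\mathfrak e_8^S$, and the massless fermions are $(\mathbf 4\otimes\mathbf{248})^S$.

**Result 1.** *If $\mathfrak h\cong\mathfrak{su}(3)\oplus\mathfrak{su}(2)\oplus\mathfrak u(1)$, embedded in any way, the massless fermions do not contain a complete SM family.*

To prove this, let $Y$ generate the $\mathfrak u(1)$ and let $K$ be its centralizer in $E_8$. The group $K$ is connected and contains $\rho(S)$, so $S$ fixes the centre of its Lie algebra $\mathfrak k$. That centre therefore lies in $\mathfrak h$. It commutes with $\mathfrak h\subset\mathfrak k$, so it equals $\mathbb RY$. (A related observation on extra neutral vectors is made in [13].)

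After conjugation, $Y$ thus vanishes on seven simple roots. The charge of any root is proportional to its coefficient along the eighth, an integer of modulus at most 6. A family contains charges in the ratio $1:6$. This selects the only node of the Dynkin diagram with mark 6, so

$$\mathfrak k=\mathfrak{su}(5)\oplus\mathfrak{su}(3)\oplus\mathfrak{su}(2)\oplus\mathbb RY ,$$

and the states of charge 1 form $(\mathbf 5,\mathbf 3,\mathbf 2)$.

In each factor $\mathfrak{su}(n)$, the $S$-invariants form a commutant $\mathfrak s(\oplus_i\mathfrak u(m_i))$. This can have no centre, since $\mathfrak h$ has only one $\mathfrak u(1)$. Hence it is $\mathfrak{su}(m)$ with $m$ dividing $n$. As $n$ is prime, each factor is either unbroken or completely broken.

It follows that $\mathfrak{su}(3)\oplus\mathfrak{su}(2)$ is unbroken and $\mathfrak{su}(5)$ is completely broken. The states of charge 1 are then $(\mathbf 3,\mathbf 2)\otimes W$, with $W$ an irreducible five-dimensional representation of $S$. The number of massless quark doublets is $\dim\mathrm{Hom}_S(W^*,\mathbf 4)$, which vanishes because $5>4$. This proves Result 1.

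The background of [2] is not a counterexample. Its nonzero $D$-term is the curvature component $\sum_i[\phi_i,\phi_i^\dagger]$, so it is not a Wilson line. Nor is it a classical solution. Rescaling a constant potential by $s$ preserves the boundary conditions and multiplies its energy by $s^4$, so it is stationary only if it is flat.

### C. Compactifying on a free $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$

Write $\mathbb R^6=V_1\oplus V_2\oplus V_3$, with coordinates $z_a=(x_a,y_a)$ and coordinate vectors $\hat x_a,\hat y_a$. Let $\mathbb T^6=\mathbb R^6/\Lambda$, where

$$\Lambda=\{z\in\mathbb Z^6:\ x_1\equiv y_1,\ \ y_2\equiv x_3 \pmod 2\}.$$

A basis is $e_\pm=\hat x_1\pm\hat y_1$, $f_\pm=\hat y_2\pm\hat x_3$, $\hat x_2$, $\hat y_3$. Put $s_1=e_+/2$, $s_2=\hat x_2/2$, $s_3=\hat y_3/2$, and define

$$
\begin{aligned}
\theta_1z&=(z_1+s_1,\,-z_2,\,-z_3),\\
\theta_2z&=(-z_1,\,z_2+s_2,\,-z_3+s_3),\\
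\theta_3z=\theta_1\theta_2z&=(-z_1+s_1,\,-z_2-s_2,\,z_3-s_3).
\end{aligned}\tag{2}
$$

Their linear parts $D_a$ preserve $\Lambda$. The space group $S$ is generated by $\Lambda,\theta_1,\theta_2$, with relations

$$\theta_a\lambda\theta_a^{-1}=D_a\lambda,\quad \theta_1^2=e_+,\quad\theta_2^2=\hat x_2,\quad \theta_1\theta_2=(e_+-\hat x_2-\hat y_3)\,\theta_2\theta_1 .\tag{3}$$

No $s_a$ lies in the projection of $\Lambda$ to $V_a$. Hence $P=S/\Lambda=\mathbb Z_2\times\mathbb Z_2$ acts freely, and $X=\mathbb T^6/P$ is smooth. Quotients of this type are classified in [14].

We use the flat metric

$$ds^2=R^2\left(81\,dx_1^2+9\,dy_1^2+t^2dx_2^2+dy_2^2+dx_3^2+36\,t^{-2}dy_3^2\right),\tag{4}$$

and set $R=1$ from now on.

Two characters of $S$ are needed. On $\Lambda$ they are

$$\delta(\lambda)=(-1)^{x_1+y_3},\qquad \sigma(\lambda)=(-1)^{(x_1-y_1)/2}.\tag{5}$$

The values $\delta(\theta_1)=i$ and $\delta(\theta_2)=\sigma(\theta_1)=\sigma(\theta_2)=1$ satisfy (3). The flat bundle $\delta$ will be the hypercharge Wilson line.

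Since the $D_a$ lie in $SU(3)$, $X$ has a spin structure that is periodic on $\Lambda$. We twist it by the sign $\sigma$, as in the Scherk–Schwarz mechanism [15].

### D. The gauge background

Define

$$F_0=\tfrac12dx_1\wedge dy_1,\quad F_1=dx_2\wedge dy_3,\quad F_2=\tfrac12dx_3\wedge dy_1,\quad F_3=\tfrac32dx_1\wedge dy_2,\tag{6}$$

together with $F'=F_1+F_2+F_3$ and $F=F'+F_0$. The form $F_0$ is $P$-invariant. For $a=1,2,3$, the form $F_a$ is even under $D_a$ and odd under the other two rotations.

On the basis of $\Lambda$, the nonzero values of $F'+qF_0$ are

$$(e_+,e_-)\mapsto -q,\quad (e_\pm,f_\pm)\mapsto1,\quad (e_\pm,f_\mp)\mapsto2,\quad(\hat x_2,\hat y_3)\mapsto1 .\tag{7}$$

For every integer $q$ this form is therefore integral, with

$$\mathrm{Pf}(F'+qF_0)=4-1=3 .\tag{8}$$

Let $L_0$ be a line bundle on $\mathbb T^6$ with flux $F$, meaning curvature $2\pi F$. Put $L_a=\theta_a^*L_0$, which has flux $F_0+2F_a-F'$. The group $P$ permutes $L_0,\dots,L_3$, so their sum descends to a rank-four bundle $U$ on $X$. The background is

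$$W=U\oplus L_4,\qquad L_4=\delta\otimes(\det U)^{-1}.\tag{9}$$

Here $\det W=\delta$, and $L_4$ has flux $-4F_0$. The curvature is covariantly constant, so the Yang–Mills equations hold exactly.

It remains to choose the Wilson lines of $L_0$. Call $\lambda\in\Lambda$ *null* for a line bundle if it lies in the kernel of the flux. The holonomy along a null vector is independent of the base point. We require

$$
\begin{gathered}
\mathrm{hol}(L_0L_3;\hat y_3)=-1,\quad \mathrm{hol}(L_0L_3;2\hat x_3)=1,\quad \mathrm{hol}(L_0L_2;2\hat y_2)=-1,\\
\mathrm{hol}(L_0L_1^{-1};\hat x_2),\ \ \mathrm{hol}(L_0L_2^{-1};2\hat y_1),\ \ \mathrm{hol}(L_0L_3^{-1};2\hat x_1)\ \ne\ \pm1 .
\end{gathered}\tag{10}
$$

Adding a constant one-form $2\pi w$ to the connection of $L_0$ multiplies each of these holonomies by $e^{4\pi i w(\lambda)}$. The six vectors $\lambda$ are independent, so (10) can be satisfied.

## II. Spectrum at low energies

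Let $\chi$ be the generator acting as $1$ on $U$ and $-4$ on $L_4$. Define

$$\beta_*=\frac{2\pi\sqrt{82}}{27}\approx2.107,\qquad t_c=\frac{\pi}{\sqrt{\beta_*}}\approx2.16 .$$

**Result 2.** *For $0<t<t_c$, the background (9), (10) has no tachyons. Its massless modes are exactly:*

- *the gauge bosons of the SM and of $U(1)_\chi$;*
- *three families $Q,u^c,d^c,\ell,e^c,\nu^c$;*
- *the six neutral real scalars $w$.*

*As $t\to t_c$, exactly one further multiplet becomes massless. It is a complex scalar $(\mathbf 1,\mathbf 2)_{-3}$ with*

$$m_h^2=\pi^2/t^2-\beta_* .\tag{11}$$

The proof occupies the next three subsections. Section III removes the $U(1)_\chi$ boson and the scalars $w$.

### A. Mass formula and holonomies

Modes on $X$ are the $P$-invariant modes on $\mathbb T^6$, where (1) splits into line bundles. Consider one with flux $\Phi$, and let $\beta_1\ge\beta_2\ge\dots>0$ be the nonzero skew eigenvalues of $2\pi\Phi$. The standard Landau spectrum [5,16] is

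$$m^2=p^2+\sum_i(2n_i+1-2j_i)\beta_i,\qquad n_i=0,1,\dots\tag{12}$$

The internal helicities $j_i$ vanish for 4d vectors and equal $\pm\frac12$ for fermions. For scalars at most one is nonzero, with value $\pm1$. One scalar is eaten by each massive vector.

The momentum $p$ lies along $\ker\Phi$. It obeys $e^{ip\cdot\lambda}=\mathrm{hol}(\lambda)$ for null $\lambda$, with an extra factor $\sigma(\lambda)$ for fermions. The multiplicity of each state is the absolute Pfaffian of $\Phi$ on $\Lambda/(\Lambda\cap\ker\Phi)$.

In particular, scalars satisfy

$$m^2\ge p^2+\sum_i\beta_i-2\beta_1 ,\tag{13}$$

and a holonomy $-1$ along $\lambda$ forces $p^2\ge\pi^2/|\lambda|^2$.

Some holonomies are fixed by the geometry. If $D_a\lambda=-\lambda$, then $\theta_a$ maps the loop $\lambda$ through the origin to the reversed loop through $\theta_a(0)$. The two loops bound a cylinder, so

$$\mathrm{hol}(L_0L_a;\lambda)=e^{2\pi iF(\theta_a(0),\lambda)} .\tag{14}$$

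Only the values $\pm1$ will occur, so the sign convention is immaterial. With $v=6\hat y_1-2\hat y_2$, this gives

$$\mathrm{hol}(L_0L_1;f_\pm)=\mp1,\qquad \mathrm{hol}(L_0L_3;\hat x_2)=-1,\qquad \mathrm{hol}(L_0L_3;v)=1.\tag{15}$$

Since $L_2L_3=\theta_2^*(L_0L_1)$ and $D_2f_+=f_-$, the bundle $L_2L_3$ has holonomy $1$ along $f_+$. Hence $\mathrm{hol}(L_4;f_+)=-1$.

Table II lists every summand of (1), up to $P$ and complex conjugation. Both $\delta$ and $\sigma$ are trivial on the null vectors in rows 4–7. Those holonomies therefore apply to bosons and fermions alike, for every power $\delta^k$.

| Row | Bundle | Flux | Null vector: holonomy | Lower bound on scalar $m^2$ |
|---|---|---|---|---|
| 1 | $L_0\delta^k$ ($Q,u^c,e^c$) | $F'+F_0$ | none | $8\pi/27$ |
| 2 | $L_0L_4\delta^k$ ($d^c,\ell$) | $F'-3F_0$ | none | $6\pi/27$ |
| 3 | $L_0L_4^{-1}$ ($\nu^c$) | $F'+5F_0$ | none | $4\pi/27$ |
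| 4 | $L_4\delta^k$ | $-4F_0$ | $f_+$: $-1$ | $\pi^2/2-4\pi/27$ |
| 5 | $L_0L_1\delta^k$ | $2F_0+2F_1$ | $f_+$: $-1$ | $\pi^2/2-16\pi/27$ |
| 6 | $L_0L_2\delta^k$ | $2F_0+2F_2$ | $2\hat y_2$: $-1$ | $\pi^2/4-\beta_*$ |
| 7 | $L_0L_3\delta^k$ | $2F_0+2F_3$ | $\hat x_2$: $-1$ | $\pi^2/t^2-\beta_*$ |
| 8 | $L_0L_a^{-1}$, $a=1,2,3$ | $2(F'-F_a)$ | as in (10): $\ne\pm1$ | $\min p^2>0$ |
| 9 | $\delta^{-1}$ | $0$ | $\hat y_3$: $-1$ | $\pi^2t^2/36$ |
| 10 | trivial | $0$ | all: $1$ | $0$ |

*Table II. All sectors of the $\mathbf{248}$. The last column is derived in Sec. II C.*

### B. Chiral fermions and gauge bosons

By (12), a massless fermion needs $p=0$. The listed holonomies exclude this in rows 4–9, using $\sigma(\hat y_3)=1$ in row 9. In row 10 it is excluded by $\sigma(e_-)=-1$. There are therefore no massless gauginos.

In rows 1–3 the flux is nondegenerate. By (8), each bundle has three zero modes, all of the same chirality, which we call left-handed. Each bundle belongs to an orbit of four summands that $P$ permutes freely. An invariant mode is therefore an arbitrary mode of one summand. This gives exactly three copies of $Q,u^c,e^c,d^c,\ell,\nu^c$ and no conjugates.

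Massless vectors need zero flux and $p=0$, so they occur only in row 10. That row contains the adjoints of $SU(3)\times SU(2)$ and the five diagonal entries of $\mathrm{End}\,W$. Since $P$ permutes four of these entries, two combinations survive. They are $Y$ and $\chi$.

### C. Scalar masses

In the metric (4), each of $2\pi F_1,2\pi F_2,2\pi F_3$ has strength $b=\pi/3$, while $2\pi F_0$ has strength $b_0=\pi/27$. The skew eigenvalues for $F'+qF_0$ are

$$b,\qquad \tfrac12\left(\sqrt{4b^2+q^2b_0^2}\pm|q|b_0\right).$$

Equation (13) gives $m^2\ge b-|q|b_0=(9-|q|)\pi/27$, which proves rows 1–3.

The skew eigenvalues are $4b_0$ in row 4 and $(2b,2b_0)$ in row 5. In rows 6 and 7 there is just one, $2\sqrt{b^2+b_0^2}=\beta_*$. In row 8 they are $(2b,2b)$. The lengths $|f_+|=\sqrt2$, $|2\hat y_2|=2$, $|\hat x_2|=t$ and $|\hat y_3|=6/t$ then give the remaining bounds. Since $\pi^2/4\approx2.467>\beta_*$, rows 1–9 are strictly positive for $t<t_c$.

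In row 10, $\mathbb R^6$ has no $P$-invariant vector, so no adjoint scalar is massless. The four permuted diagonal entries carry the regular representation of $P$ and give six invariant constant modes. These are the $w$.

Only row 7 can approach zero as $t\to t_c$. Its flux is $dx_1\wedge(dy_1+3dy_2)$. The map $(x_1,\,y_1+3y_2)$ sends $e_\pm$ to $(1,\pm1)$ and $f_+$ to $(0,3)$. It is thus onto $\mathbb Z^2$, and the Landau multiplicity is one.

The null lattice has the orthogonal basis $\hat x_2,\hat y_3,2\hat x_3,v$. By (5), (10) and (15), the holonomies on this basis are

$$(-1,1,1,1)\ \text{ for the doublet }L_0L_3\delta^{-1},\qquad(-1,-1,1,1)\ \text{ for the triplet }L_0L_3 .$$

The lightest triplet therefore has $m^2\ge m_h^2+\pi^2t^2/36$.

The doublet bundle has two lowest states, with mass (11) and momenta $\pm\pi/t$ along $x_2$. They are physical, because every vector in this sector is heavier. The element $\theta_3$ exchanges them, and $\theta_1$ maps them to the corresponding states of $L_1L_2\delta^{-1}$. Thus $P$ permutes four states freely, and exactly one doublet $h$ survives. This completes the proof of Result 2.

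### D. Yukawa couplings

The doublet $h$ has $\chi=2$. The fermions have $\chi=1$ for $Q,u^c,e^c$, $\chi=-3$ for $d^c,\ell$, and $\chi=5$ for $\nu^c$. All four couplings

$$Qu^ch^\dagger,\qquad \ell\nu^ch^\dagger,\qquad Qd^ch,\qquad \ell e^ch$$

are thus allowed.

**Result 3.** *Except at a discrete set of values of $w(\hat x_1)$, all four tree-level Yukawa matrices have rank three.*

The proof is in the Appendix. For comparison, the tree-level matrices of [2] are antisymmetric and have rank at most two.

## III. Cancellation of gauge anomalies

There are no localized anomalies, since $X$ is smooth. The massless fermions fill three $\mathbf{16}$'s of $SO(10)$, so the 4d anomalies vanish, including those involving $\chi$.

The bulk needs more care. In ten dimensions the gauge anomaly is governed by the sixth-order trace, which need not vanish for a real representation. For the $\mathbf{248}$ it is [9]

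$$\mathrm{Tr}\,\mathcal F^6=\frac{(\mathrm{Tr}\,\mathcal F^2)^3}{7200}.$$

Because it factorizes, it is cancelled by a two-form $B$. Its field strength obeys $dH=\mathrm{Tr}\,\mathcal F^2$, and its action contains a kinetic term $|H|^2$ and a coupling $B\wedge(\mathrm{Tr}\,\mathcal F^2)^2$. The background must then make $\mathrm{Tr}\,\mathcal F^2$ exact [4,5].

For our background $\bar{\mathcal F}$ this form vanishes pointwise. Cross terms cancel in the sum over $P$, leaving

$$\mathrm{Tr}\,\bar{\mathcal F}^2\ \propto\ 4\sum_{a=0}^3F_a\wedge F_a+16\,F_0\wedge F_0=0,\tag{16}$$

since each form in (6) is decomposable. For a fluctuation $a$ of the connection we may therefore write

$$H=dB+2\,\mathrm{Tr}(a\wedge\bar{\mathcal F})+O(a^2).\tag{17}$$

This sets the background value of $H$ to zero. The periods of $H$ are treated as free constants, as is appropriate for cancelling perturbative anomalies.

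**Result 4.** *With the two-form included, the background remains a tachyon-free solution. The $U(1)_\chi$ boson and all six scalars $w$ become massive, and the light spectrum is exactly that of Table I.*

By (16) and (17), the kinetic term of $B$ is at least quadratic in fluctuations, and the other coupling is at least cubic. The background thus remains a solution. At quadratic order only the diagonal entries of $\mathrm{End}\,W$ mix with $B$, so all other masses are unchanged.

The energy in this neutral sector is a sum of squares of $da$ and $H$. It has no tachyons, and its massless modes are gauge equivalent to constants on $\mathbb T^6$. A nonzero constant form is not exact, so an internal derivative of $B$ cannot cancel it.

For the constant vectors,

$$\mathrm{Tr}(Y\bar{\mathcal F})\propto4F_0-4F_0=0,\qquad \mathrm{Tr}(\chi\bar{\mathcal F})\propto4F_0+16F_0\neq0 .$$

Hypercharge stays massless, while the $\chi$ boson acquires a Stückelberg mass.

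For a constant variation $w=w_1+w_2+w_3$ with $w_a\in V_a^*$, summing over $P$ gives

$$\mathrm{Tr}(a\wedge\bar{\mathcal F})\ \propto\ w_1\wedge F_1+w_2\wedge F_2+w_3\wedge F_3 .$$

By (6), the six components of $w$ multiply six different basis three-forms. All of them become massive.

Finally, $X$ has no harmonic one-forms and has three harmonic two-forms $dx_a\wedge dy_a$. One of the three resulting scalars is eaten. The other two and the dual of $B_{\mu\nu}$ are the axions of Table I.

## IV. Proton decay and the unification scale

The massive $U(1)_\chi$ survives as a global symmetry of perturbation theory. Baryon minus lepton number, which equals $(2Y+3\chi)/15$, is therefore conserved there, and the neutrinos are Dirac. There are no light coloured scalars or superpartners. Baryon violation thus starts at dimension six, suppressed by the compactification scale.

We do not obtain the scale of $10^9$ GeV quoted in [2]. That value relies on a $\mu^6$ running of the gauge couplings. For a complete Kaluza–Klein level of the 10d vector multiplet, the coefficient of this running is proportional to

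$$-\tfrac{11}{3}+4\cdot\tfrac23+6\cdot\tfrac16=0 .$$

The towers in Appendix F of [2] contain five real scalars per vector, while the vector is assigned $-11/3$. This omits the eaten scalar. Once it is restored, the $\mu^6$ term is absent.

## V. Outlook

Stability here means classical stability against small fluctuations. Loop corrections, tunnelling and gauge-coupling thresholds have not been computed. The light Higgs requires tuning $t$, and its self-coupling has not been determined.

The Appendix shows that the up and down Yukawa matrices are diagonal in a common basis of quark doublets. The tree-level couplings therefore do not explain quark mixing.

An ultraviolet completion would also have to address gravity, global anomalies and the quantization of $H$ [17]. The last of these would restrict the Wilson lines to discrete values, which we have not compared with (10). No string embedding is claimed.

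## VI. Conclusion

Orbifold twists and Wilson lines cannot break 10d $E_8$ exactly to the SM while keeping a family massless. Constant magnetic fields on a flat manifold, together with the two-form that cancels the perturbative gauge anomaly, can. The background (9) has exactly the SM gauge bosons and three families, with one adjustable Higgs doublet and generically full-rank Yukawa couplings. No other fermion or charged field is light, and the entire Kaluza–Klein spectrum is free of tachyons.

## Appendix: Yukawa overlaps

The couplings descend from the 10d gauge interaction of the fermions. By $P$-invariance, each is a nonzero multiple of one overlap $\int_{\mathbb T^6}\psi\psi'\varphi^\dagger$, with $(\psi,\psi')$ in

$$
\begin{aligned}
(Q,u^c)&:\ (L_0,\ L_3\delta^{-1}), &(\ell,\nu^c)&:\ (L_0L_4\delta^{-1},\ L_3L_4^{-1}),\\
(Q,d^c)&:\ (L_0,\ L_3L_4), &(\ell,e^c)&:\ (L_0L_4\delta^{-1},\ L_3\delta).
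\end{aligned}
$$

In the first line $\varphi$ is the component of $h$ in $L_0L_3\delta^{-1}$. In the second it is the conjugate of the component in $L_1L_2\delta^{-1}$. The three fluxes are

$$\Phi=qF_0+F_1+F_2+F_3,\qquad\Phi'=q'F_0-F_1-F_2+F_3,\qquad\Phi_h=2F_3\pm2F_0 .$$

The structure constant is nonzero because two roots add to a root. Write $\mathbb T^6=\mathbb T^2\times\mathbb T^4$, with $(x_2,y_3)$ on the first factor. The overlap is a product of three factors.

**Spin factor.** By (12), each mode has maximal helicity along its flux. Orient $\mathbb T^4$ so that $F_2+F_3$ is self-dual, and let superscripts $\pm$ denote self-dual and anti-self-dual parts. Under $SU(2)_+\times SU(2)_-$, the mode $\psi$ is spin-up along $\Phi^+$ and $\psi'$ is spin-up along $\Phi'^-$. The polarization of $\varphi$ is the product of the spin-up states along $\Phi_h^\pm$.

The contraction vanishes only if $\Phi^+$ is antiparallel to $\Phi_h^+$, or $\Phi'^-$ to $\Phi_h^-$. Each of these forms is $2F_3^\pm$ plus a multiple of the orthogonal form $F_0^\pm$. Neither case occurs.

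**The $\mathbb T^2$ factor.** The fermion fluxes are $\pm1$, and their product bundle has trivial holonomy along $\hat y_3$. In Landau gauge, both wavefunctions are therefore sums of Gaussians centred on the same points $x_2\in x_*+\mathbb Z$. The value $x_*$ is common to quarks and leptons, because $\mathrm{hol}(L_4\delta^{-1};\hat y_3)=1$.

Invariance under $\theta_3$, which sends $x_2$ to $-x_2-\frac12$, makes the Higgs profile $\cos\pi(x_2+\frac14)$ or $\sin\pi(x_2+\frac14)$. After unfolding the sums, the overlap is a nonzero constant times this profile at $x_*$.

The zero modes of $L_3=\theta_3^*L_0$ are centred at $-x_*-\frac12$. By (10) this equals $x_*+\frac12$ modulo 1. Hence $2x_*\in\mathbb Z$, and the profile there is $\pm1/\sqrt2$.

**The $\mathbb T^4$ factor.** Choose linear gauge potentials independent of $y_2,x_3$. Expand in the modes $e^{i\pi(ly_2+l'x_3)}$, with $l\equiv l'\pmod 2$. In each fermionic Fourier sector, the ground state is a single Gaussian on $V_1$.

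Translation by $e_\pm$ shifts $(l,l')$ by $(3,\mp1)$ for $\psi$ and by $(3,\pm1)$ for $\psi'$. The three families are therefore the classes of $l$ modulo 3. The Higgs is a sum over $n\in\mathbb Z$ of terms with labels $(l_0+6n,l_0')$. Each is a Gaussian in $x_1$ times a plane wave, and $e_\pm$ shifts $n$ by one.

Integration over $y_2,x_3$ imposes momentum conservation, which pairs each family of $\psi$ with exactly one family of $\psi'$. The surviving terms are labelled by $n$ and the pair $(l,l')$ of $\psi$. Each orbit of the lattice generated by $e_\pm$ has one representative with $n=0$ and $l'\in\{0,1\}$. The orbits are thus labelled by $l\in\mathbb Z$. Unfolding each orbit gives a convergent Gaussian integral $I_l$ over $V_1$, which is nonzero.

Changing $w(\hat x_1)$ leaves $\varphi$ unchanged. It translates $\psi$ and $\psi'$ along $y_2$ by opposite amounts $\pm u$, with $u$ proportional to the change. Up to a common nonzero factor, the three matrix entries are

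$$c_r(u)=\sum_{l\equiv r\ (\mathrm{mod}\ 3)}I_l\,e^{2\pi ilu},\qquad r=0,1,2 .$$

The $I_l$ decay like a Gaussian in $l$. Each $c_r$ is therefore analytic and not identically zero, so its zeros are isolated. The determinant is proportional to $c_0c_1c_2$, which proves Result 3.

## References

1. D. Olive and P. West, Nucl. Phys. B **217** (1983) 248.
2. A. Aranda, F. J. de Anda, A. P. Morais and R. Pasechnik, arXiv:2107.05495.
3. A. Aranda, F. J. de Anda and S. F. King, arXiv:2005.03048; A. Aranda and F. J. de Anda, arXiv:2007.13248.
4. E. Witten, "Fermion quantum numbers in Kaluza–Klein theory", Shelter Island II (1983); Phys. Lett. B **149** (1984) 351.
5. C. Bachas, arXiv:hep-th/9503030.
6. K.-S. Choi, T. Kobayashi, R. Maruyama, M. Murata, Y. Nakai, H. Ohki and M. Sakai, arXiv:0908.0395.
7. T. Kobayashi, R. Maruyama, M. Murata, H. Ohki and M. Sakai, arXiv:1002.2828.
8. V. Bouchard and R. Donagi, arXiv:hep-th/0512149; V. Braun, P. Candelas, R. Davies and R. Donagi, arXiv:1112.1097.
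9. M. B. Green and J. H. Schwarz, Phys. Lett. B **149** (1984) 117.
10. L. E. Ibáñez, H. P. Nilles and F. Quevedo, Phys. Lett. B **192** (1987) 332; A. Hebecker and M. Ratz, arXiv:hep-ph/0306049; S. Förste, H. P. Nilles and A. Wingerter, arXiv:hep-th/0504117.
11. K. Kojima and Y. Ushijima, arXiv:2612.43342.
12. R. Blumenhagen, S. Moster and T. Weigand, arXiv:hep-th/0603015.
13. A. Aranda and J. Wudka, arXiv:1008.3945.
14. R. Donagi and K. Wendland, arXiv:0809.0330.
15. J. Scherk and J. H. Schwarz, Phys. Lett. B **82** (1979) 60.
16. D. Cremades, L. E. Ibáñez and F. Marchesano, arXiv:hep-th/0404229.
17. R. Rohm and E. Witten, Ann. Phys. **170** (1986) 454.
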